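\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\pp}{{\bf P}}
\newcommand{\qq}{{\bf Q}}
\newcommand{\cc}{{\bf C}}
\newcommand{\ff}{{\bf F}}
\newcommand{\oo}{{\cal O}}
\newcommand{\kk}{{\cal K}}
\newcommand{\LL}{{\cal L}}
\newcommand{\ra}{\rightarrow}
\newcommand{\dra}{\dashrightarrow}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\setcounter{section}{-1}
\title{Plane involutions and pencils of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper concerns the birational classification of rational maps from the
complex projective plane to itself. The degree of the forms defining such a
map, its algebraic degree, can be raised at will by composing with Cremona
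transformations, while the number of points in a general fibre does not change.
The problem is to say how far the second number controls the map.

\begin{definition}
A plane involution of order $k$ is a dominant rational map
$\phi:\pp^2\dra\pp^2$ whose general fibre has $k$ points. It is equivalent to
$\alpha\circ\phi\circ\beta$ for all Cremona transformations $\alpha,\beta$. It is
primitive if the corresponding extension of function fields has no proper
intermediate field.
\end{definition}

\noindent
By Castelnuovo's theorem \cite{Ca}, every subfield of finite index in
$\cc(x,y)$ containing $\cc$ is rational. Classifying plane involutions is
therefore the same as classifying these subfields up to automorphisms of
$\cc(x,y)$. It also follows that every plane involution is a composition of
primitive ones.

The classification problem goes back to Bertini \cite{Be}, who treated $k=2$;
see \cite{BB} for a modern proof. There are two bounded families, the Geiser and
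Bertini involutions, and one unbounded family, the de Jonqui\`eres involutions,
which preserve a pencil of lines. A similar picture holds for all Galois
extensions \cite{DI}, because one can run a minimal model program equivariantly
on the source. Without a group action this method is not available. For $k=3$,
following work of Du Val \cite{DV}, Faenzi, Polizzi and Vall\`es \cite{FPV}
showed that general triple planes with $p_g=q=0$ lie in at most twelve families.
Their covers are finite morphisms from smooth surfaces with generic branching.
To my knowledge there has been no structure theorem for non-Galois involutions
of arbitrary order.

Two constructions produce maps of fixed order and arbitrarily high complexity.
In the first, one fixes a pencil $f={\rm const}$ and takes $\phi=(f,h)$, where
$h$ is any rational function of degree $k$ on the general member. The second
uses Halphen pencils, that is, pencils of genus one curves of degree $3m$ with
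nine $m$-fold base points, possibly infinitely near. One can map one Halphen
pencil to another by an isogeny on each member, and $m$ is then unrestricted. We
show that these two constructions give every primitive involution, and that
in the first the pencil can be chosen from a bounded family.

\begin{theorem}
A primitive plane involution of order $k\geq2$ is equivalent to a map of one of
the following two kinds.
\begin{itemize}
\item[(a)] A map $(f,h)$ such that the general member of the pencil
$f={\rm const}$ is irreducible, of geometric genus less than
$6\cdot10^5k^{13}$ and of degree at most $10^{16}k^{26}$.
\item[(b)] A map sending the general member of a Halphen pencil onto a member of
a Halphen pencil.
\end{itemize}
\label{main}
\end{theorem}

\noindent
No assumption is made on the base points or on the singularities of the branch
curve. Examples at the end of the paper show that neither case (b) nor the
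hypothesis of primitivity can be dropped. The following consequence, however,
holds for all maps.

\begin{corollary}
Suppose that three forms of the same degree, without common factor, define a
plane involution of order $k$. Then every irreducible component of their
Jacobian curve has gonality at most $2\cdot10^6k^{14}$.
\label{gon}
\end{corollary}

\noindent
The genus of such a component is unbounded already for $k=2$. Once the pencil
has been bounded, a rigidity argument separates the sporadic involutions from
the infinite series, as in Bertini's theorem:

\begin{theorem}
For each $k\geq2$ there is a number $N(k)$ with the following property. A
primitive plane involution of order $k$ is equivalent to a map of algebraic
degree at most $N(k)$, to a map of kind (a) whose pencil has genus at most
$(k-1)^2$, or to a map of kind (b).
\label{tri}
\end{theorem}

\noindent
This classifies primitive involutions of each order up to a bounded family. We
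do not list the members of that family, and our proof gives no explicit value
for $N(k)$. The constants in Theorem \ref{main} have not been optimized.

To prove Theorem \ref{main} we run a minimal model program on the target, with a
small multiple of the branch divisor as boundary. Either this produces the
pencil in (a), or the branch divisor is very large compared with the
anticanonical class. In the second case a general line of the source meets the
ramification divisor far less often than it meets the preimage of the branch
divisor. On the Galois closure, primitivity and the Hodge index theorem turn
this into an upper bound for the Euler characteristic of the cover. That bound
is compatible with rationality only in case (b).

The Hodge index theorem was applied to fibre products of generic covers of the
plane by Kulikov \cite{Ku} in his work on Chisini's conjecture. The reduction of
plane curves and linear systems by successive adjunction is classical; see
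\cite{CC} for its history and a modern account. Lemma \ref{param} below is a
version of Schicho's bound \cite{S} for the degree of a parametrization, and we
include a proof in the form we need. We use the minimal model program for klt
surface pairs \cite{KM}, and the theorem of Bertini and Dolgachev that every
pencil of plane curves of geometric genus one is Cremona equivalent to a Halphen
pencil (\cite{CD}, Chapter V, \S6).

\section{Main Results}

Let $\LL\subset\kk$ be the field extension defined by a plane involution $\phi$
of order $k$. By a {\em model} we mean a smooth projective surface $Y$ with
function field $\LL$. We write $K$ for its canonical class and $p:X\ra Y$ for its
normalization in $\kk$. The sheaf ${\cal A}=p_*\oo_X$ is locally free of rank
$k$. Let $B$ be one half of its discriminant divisor:
$$
B=\frac12\sum_D(k-n_D)D,
$$
where $n_D$ is the number of preimages of a general point of the curve
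$D\subset Y$. Then $B\equiv-c_1({\cal A})$, and the non-zero coefficients of $B$
lie between $1/2$ and $(k-1)/2$. The formation of $B$ commutes with push-forward
from one model to another.

Given a pencil on the target with irreducible general member $F$, we call
$B\cdot F$ its {\em weight}. The weight is computed on any model where the pencil
is a fibration. If $F$ is rational and $p^{-1}(F)$ is irreducible of genus $g$,
the Riemann--Hurwitz formula gives
\begin{equation}
g=B\cdot F-k+1.
\label{rh}
\end{equation}
Fix a model $Y_0$ on which the support of $B$ has simple normal crossings.

\begin{lemma}
Let $t$ be rational with $0<t<2/(3k)$. There are a model $Y$ dominated by $Y_0$
and a birational morphism $\pi:Y\ra\bar Y$ to a normal projective surface,
contracting only $(-2)$-curves, with the following properties. The divisor
$B'=\pi^*\pi_*B$ satisfies $0\leq B'\leq B$, the pair $(Y,tB')$ is klt, and:
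\begin{itemize}
\item[(i)] if $K+tB$ is pseudo-effective on $Y_0$, then $K+tB'$ is nef on $Y$;
\item[(ii)] otherwise, either $Y$ has a $\pp^1$-fibration whose general fibre $F$
satisfies $(K+tB)\cdot F<0$, or both $-K$ and $-(K+tB')$ are nef and big.
\end{itemize}
\label{mmp}
\end{lemma}

\noindent
{\bf Proof of Lemma \ref{mmp}}
Let $Y_0\ra\bar Y$ be the result of a minimal model program for the klt pair
$(Y_0,tB)$. It factors through the minimal resolution $\pi:Y\ra\bar Y$. Write
$\pi^*(K_{\bar Y}+t\pi_*B)=K+\Delta$. The pair $(Y,\Delta)$ is klt. We have
$\Delta\geq0$ because $\pi$ is minimal, and $\Delta\leq tB$ because the program
does not decrease discrepancies. Let $D$ be a $\pi$-exceptional curve and
$c<1/3$ its coefficient in $\Delta$. Then
$$
0=(K+\Delta)\cdot D\geq K\cdot D+cD^2\geq K\cdot D-c(K\cdot D+2),
$$
so $K\cdot D<1$. By minimality $K\cdot D=0$, and $D$ is a $(-2)$-curve. Hence
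$K=\pi^*K_{\bar Y}$ and $\Delta=tB'$. The three alternatives are the three
possible outcomes of the program: a minimal model, a Mori fibration over a
curve, or a surface of Picard number one on which $-(K_{\bar Y}+t\pi_*B)$, and
hence $-K_{\bar Y}$, is ample.

\begin{lemma}
Let $A$ be a nef and big integral divisor on a smooth projective rational
surface $S$, with $A^2\leq d$ and $K_S\cdot A\leq d$. There is a birational map
$\alpha:\pp^2\dra S$ such that $A\cdot\alpha(\ell)\leq33d^2$ for a general line
$\ell$.
\label{param}
\end{lemma}

\noindent
{\bf Proof of Lemma \ref{param}}
Put $S_0=S$, $A_0=A$ and $t_0=0$, and write $K_i$ for the canonical class of
$S_i$. Each $K_i$-negative extremal ray is spanned by a $(-1)$-curve, a fibre of a
$\pp^1$-bundle, or a line in $\pp^2$. These curves $C$ have
$1\leq-K_i\cdot C\leq3$, so the ratio $(A_i\cdot C)/(-K_i\cdot C)$ attains a
minimum $t_{i+1}$ on them. By the cone theorem $A_i+t_{i+1}K_i$ is nef. If the
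minimum is attained on a $(-1)$-curve, contract it to obtain $S_{i+1}$, and let
$A_{i+1}$ be the push-forward of $A_i$. The $t_i$ are non-decreasing. The process
stops at a surface $S_n$. With $\tau=t_{n+1}$, either $S_n=\pp^2$ and
$A_n+\tau K_n\equiv0$, or $S_n=\ff_e$ and $A_n+\tau K_n\equiv aF$ for a fibre $F$
and some $a\geq0$. On each $S_i$ the class $A_i+\tau K_i$ is the pull-back of
$A_n+\tau K_n$ plus an effective divisor.

For $t\in[t_i,t_{i+1}]$ let $P_t=A_i+tK_i$ and $v(t)=P_t^2$. The class $P_t$ is
nef, and it is big for $t<\tau$. The function $v$ is continuously differentiable,
with $v'=2K_i\cdot P_t$ and $v''=2K_i^2$ on $(t_i,t_{i+1})$. As long as
$K_i^2\leq-1$ we have $0\leq v\leq d+2dt-t^2$. This phase therefore ends by time
$2d+1$, with $v\leq d+d^2$.

Afterwards $K_i^2\geq0$, so $v'$ is non-decreasing and $-K_i$ is effective by
Riemann--Roch. By the Hodge index theorem $K_i\cdot P_t$ is then a negative
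integer for each integer $t<\tau$. Thus $v'\leq-2$ in this phase up to time
$\tau-1$, and
$$
\tau\leq2d+2+(d+d^2)/2\leq5d^2.
$$

If $S_n=\pp^2$, a general line has degree $3\tau$ and we are done. Suppose
$S_n=\ff_e$. Then $2\tau=A_n\cdot F\geq1$. Intersecting $A+\tau K_S$ with $A$ gives
$2\tau a\leq d+\tau d$, so $a\leq3d/2$. Let $C_0$ be a section with $C_0^2=-e$.
From $A_n\cdot C_0\geq0$ we get $\tau(e-2)\leq a$. The general line in a standard
affine chart of $\ff_e$ has class $C_0+\max(e,1)F$. Its strict transform on $S$
therefore has $A$-degree at most
$$
A_n\cdot(C_0+(e+1)F)=a+\tau(e+4)\leq2a+6\tau\leq33d^2.
$$

\medskip
\noindent
{\bf Proof of Theorem \ref{main}}
We use three constants:
$$
\epsilon=\frac1{500k^7},\qquad\eta=\frac1{100k^6},\qquad
\delta=\frac{\epsilon\eta}4=\frac1{2\cdot10^5k^{13}}.
$$

Suppose first that $K+\delta B$ is not pseudo-effective on $Y_0$. We claim that
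\begin{equation}
\mbox{the target has a pencil of rational curves of weight at most }3/\delta.
\label{weight}
\end{equation}
Apply Lemma \ref{mmp} with $t=\delta$. In the first alternative of (ii) the claim
is immediate. In the second, if $Y=\pp^2$ we take the lines through a general
point. Otherwise $Y$ has a $\pp^1$-fibration with fibre $F$, and
$B'\cdot F\leq2/\delta$. Since $K^2\geq1$, the map $\pi$ contracts at most eight
curves $D$. Each of them, and also the class $F+(2/K^2)K$, lies in the negative
definite space $K^\perp$. The squares of these classes are $-2$ and $-4/K^2$, so
$D\cdot F\leq2$ by Cauchy--Schwarz. Hence $(B-B')\cdot F\leq8k$, which proves
(\ref{weight}).

Write $\LL=\cc(f,h)$, where $f$ defines the pencil in (\ref{weight}). By
L\"uroth's theorem the algebraic closure of $\cc(f)$ in $\kk$ is of the form
$\cc(f')$. If it is larger than $\cc(f)$, primitivity gives $\kk=\cc(f',h)$. Then
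$h={\rm const}$ is a pencil of lines in the coordinates $f',h$, and (a) holds with
$f$ and $h$ exchanged. Otherwise the general member $C$ of the pencil
$f={\rm const}$ on the source is irreducible. By (\ref{rh}) its genus $g$ is less
than $3/\delta=6\cdot10^5k^{13}$.

It remains to bound the degree of this pencil. If $g=0$ it is Cremona equivalent
to a pencil of lines. If $g=1$ we may assume that it is a Halphen pencil, so that
$C\in|-mK_S|$ on the blow-up $S$ of the nine base points. The horizontal part of
the polar divisor of $h$ meets $C$ with degree $k$. Thus $m$ divides $k$, and the
pencil has degree at most $3k$. If $g\geq2$, let $S$ be the relatively minimal
model of the pencil. No $K_S$-negative curve lies in a fibre, so $K_S+3C$ is nef
by the cone theorem. The divisor $A=K_S+4C$ is then nef and big. Since
$K_S^2\leq9$, both $A^2$ and $K_S\cdot A$ are at most $16g$. Lemma \ref{param}
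gives a plane model with
$$
C\cdot\alpha(\ell)\leq A\cdot\alpha(\ell)\leq33(16g)^2\leq10^{16}k^{26}.
$$
So we are in case (a).

\medskip
From now on suppose that $K+\delta B$ is pseudo-effective on $Y_0$. We will show
that we are in case (b). Apply Lemma \ref{mmp} with $t=\epsilon$. On the resulting
model $Y$ the class $P=K+\epsilon B'$ is nef. The classes $K+\delta B$ and
$K+\delta B'=\pi^*\pi_*(K+\delta B)$ are pseudo-effective. The divisor $B-B'$ is
supported on a negative definite configuration of $(-2)$-curves, which has simple
normal crossings. So $(Y,\epsilon B')$ and $(Y,\epsilon(B-B'))$ are both log
canonical, and therefore so is $(Y,\frac\epsilon2B)$.

Let $S$ be a smooth projective surface with function field $\kk$ which dominates
both $X$ and the source plane. Let $\sigma:S\ra Y$ be the induced morphism,
$R=K_S-\sigma^*K$ its effective ramification divisor, and $H$ the pull-back of a
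line of the source. From $K_S\cdot H=-3$ and the pseudo-effectivity of
$K+\delta B$ we obtain
\begin{equation}
0\leq R\cdot H<-\sigma^*K\cdot H\leq\delta\,\sigma^*B\cdot H.
\label{line}
\end{equation}
Let $B_R$ be the part of $\sigma^*B$ supported on components of $R$. Log
canonicity is preserved by crepant pull-back (\cite{KM}, Proposition 5.20), so
the coefficients of $\frac\epsilon2\sigma^*B-R$ are at most one. As $R$ is
integral, $B_R\leq(4/\epsilon)R$. With (\ref{line}) this gives
\begin{equation}
B_R\cdot H\leq\eta\,\sigma^*B\cdot H.
\label{small}
\end{equation}

We now pass to the Galois closure of $\kk/\LL$. Let $G$ be its group. Choose a
smooth projective $G$-surface $W$ with this function field, such that the $k$
embeddings of $\kk$ over $\LL$ induce morphisms $q_1,\ldots,q_k:W\ra S$. The
composite $q=\sigma\circ q_j$ does not depend on $j$. We divide the intersection
form of $W$ by $|G|$. Then $q^*$ is an isometry, and we omit it from the notation
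for numerical classes. The nef classes $H_j=q_j^*H$ are permuted transitively by
$G$.

The maps $x_j:W\ra X$ induced by the $q_j$ give homomorphisms of $\oo_W$-algebras
$e_j:q^*{\cal A}\ra\oo_W$. Together they embed $q^*{\cal A}$ in $\oo_W^k$. Filter
$q^*{\cal A}$ by
$$
V_0=q^*{\cal A},\qquad V_j=\ker e_1\cap\ldots\cap\ker e_j.
$$
Then $V_k=0$, and $V_{j-1}/V_j$ is isomorphic to the non-zero ideal sheaf
$e_j(V_{j-1})$. Write this ideal as the product of $\oo_W(-Z_j)$ and an ideal of
finite colength, where $Z_j$ is an effective divisor. At the generic point of any
curve, a basis adapted to the filtration makes the matrix of $(e_1,\ldots,e_k)$
triangular. The square of its determinant is the discriminant. Moreover the
ideals of finite colength can only lower the second Chern character. Hence
\begin{equation}
\sum_jZ_j=q^*B,\qquad 2\,{\rm ch}_2({\cal A})\leq\sum_jZ_j^2.
\label{filt}
\end{equation}
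Since $H^1(X,\oo_X)$ embeds in $H^1(S,\oo_S)=0$, we have $\chi({\cal A})\geq1$.
Riemann--Roch on $Y$ reads
$\chi({\cal A})=k+\frac12K\cdot B+{\rm ch}_2({\cal A})$, so
\begin{equation}
K\cdot B+\sum_jZ_j^2\geq2-2k.
\label{rr}
\end{equation}
All of this holds for any numbering of the embeddings.

For $i\neq j$ the ideal $e_j(\ker e_i)$ is generated by the differences
$e_i(a)-e_j(a)$. It defines the locus where $x_i=x_j$. Let
$\Delta_{ij}=\Delta_{ji}$ be its divisorial part. The sheaf $V_{j-1}$ contains the
product of the ideals $\ker e_i$ with $i<j$, so
\begin{equation}
Z_1=0,\qquad Z_2=\Delta_{12},\qquad Z_j\leq\sum_{i<j}\Delta_{ij}.
\label{delta}
\end{equation}
The map $p$ is not \'etale at any point of $x_j(\Delta_{ij})$, for otherwise $x_i$
and $x_j$ would agree on an open set. A curve in $q_j(\Delta_{ij})$ is therefore
either contracted by $\sigma$ or ramified for $\sigma$. In both cases it is a
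component of $R$. As $Z_j\leq q_j^*\sigma^*B$, it follows that
$(q_j)_*Z_j\leq(\deg q_j)B_R$. In the same way $(q_1)_*Z_2\leq(\deg q_1)B_R$. By
(\ref{small}) and the projection formula,
\begin{equation}
Z_j\cdot H_j\leq\eta\,B\cdot H_j\quad\mbox{for all }j,\qquad
Z_2\cdot H_1\leq\eta\,B\cdot H_1.
\label{orth}
\end{equation}

We next use (\ref{orth}) to show that $\sum Z_j^2$ is negative. Let $u$ be the
positive multiple of $\sum H_j$ with $u^2=1$. It is nef and $G$-invariant. By the
Hodge index theorem, $\langle y,y'\rangle=-y\cdot y'$ is a Euclidean inner product
on $u^\perp\subset N^1(W)_{\bf R}$. Decompose
$$
H_j=c(u+w_j),\qquad Z_j=z_ju+y_j,\qquad B=bu+y,
$$
with $w_j,y_j,y\in u^\perp$. By symmetry $c>0$ and $|w_j|$ are independent of $j$.
We have $\sum w_j=0$, and $|w_j|\leq1$ because $H_j^2>0$. Also $z_j\geq0$ and
$\sum z_j=b$. Since $B$ is $G$-invariant, $B\cdot H_j=cb$. By (\ref{line}) we have
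$b>0$ and $K\cdot u<0$. Number the embeddings so that $\Delta_{12}\cdot u$ is the
largest of the numbers $\Delta_{ij}\cdot u$. Then (\ref{delta}) gives
$b\leq\binom k2z_2$, so
\begin{equation}
z_2\geq2b/k^2.
\label{z2}
\end{equation}

Consider the graph on $\{1,\ldots,k\}$ whose edges are the $G$-translates of
$\{1,2\}$. Its connected components form a $G$-invariant partition into sets of
size at least two. Since $\phi$ is primitive, the graph is connected. Along each
edge $\{i,j\}$ we have $|w_i-w_j|=|w_1-w_2|$, and the graph distances from the
vertex $1$ add up to at most $k(k-1)/2$. Therefore
$$
|w_1|=\Big|\frac1k\sum_j(w_1-w_j)\Big|\leq\frac k2\,|w_1-w_2|.
$$
By the parallelogram law,
$$
\Big|\frac{w_1+w_2}2\Big|\leq\sqrt{1-k^{-2}}\leq1-\frac1{2k^2}.
$$
Put $s_j=|y_j|$ and $s=\sum s_j$. The inequalities (\ref{orth}) say that
$z_j-\langle y_j,w_j\rangle\leq\eta b$ and $z_2-\langle y_2,w_1\rangle\leq\eta b$.
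Averaging the two that involve $z_2$ and applying Cauchy--Schwarz, we find
\begin{equation}
z_j\leq s_j+\eta b,\qquad z_2\leq\Big(1-\frac1{2k^2}\Big)s_2+\eta b.
\label{cs}
\end{equation}
Summing the first inequality over $j$ gives $b\leq2s$. We claim that
\begin{equation}
\sum_jZ_j^2\leq-\frac{s^2}{16k^6}.
\label{neg}
\end{equation}
The numbers $d_j=s_j-z_j+\eta b$ are non-negative by (\ref{cs}), and
$$
-\sum_jZ_j^2=\sum_j(d_j-\eta b)(s_j+z_j)\geq\sum_jd_js_j-6\eta s^2.
$$
Since $6\eta<1/(16k^6)$, it suffices to find $j$ with $d_js_j\geq s^2/(8k^6)$.
If $s\leq2b$ we take $j=2$, because (\ref{z2}) and (\ref{cs}) give
$s_2\geq b/k^2$ and $d_2\geq s_2/(2k^2)$. If $s>2b$, then
$\sum(s_j-z_j)>s/2$. So for some $j$ both $d_j$ and $s_j$ exceed $s/(2k)$. This
proves (\ref{neg}).

The other term in (\ref{rr}) is controlled by the nefness of $P$. Write
$B'=b'u+y'$, so that $0\leq b'\leq b$. The divisor $B-B'$ is $\pi$-exceptional and
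orthogonal to $B'$, whence $B'^2\geq B^2$. It follows that $|y'|\leq|y|\leq s$.
From $K\cdot u<0$ we get $0\leq P\cdot u\leq\epsilon b$. As $P^2\geq0$, the
component of $P$ in $u^\perp$ has length at most $\epsilon b$. Thus
$K=P-\epsilon B'$ satisfies $|K\cdot u|\leq\epsilon b\leq2\epsilon s$, and its
component in $u^\perp$ has length at most $3\epsilon s$. Consequently
\begin{equation}
|K\cdot B|\leq7\epsilon s^2,\qquad|K^2|\leq9\epsilon^2s^2.
\label{kb}
\end{equation}
Since $7\epsilon\leq1/(32k^6)$, the inequalities (\ref{rr}), (\ref{neg}) and
(\ref{kb}) together give $s^2<64k^7$. Substituting this back into (\ref{kb}) gives
$|K\cdot B|<1$ and $|K^2|<1$. Both are integers, because $B\equiv-c_1({\cal A})$.
So
$$
K^2=K\cdot B=0.
$$

We can now construct the Halphen pencil. We have $K\cdot B'=K\cdot B=0$, and so
$K\cdot P=0$. Since $P^2\geq0$ and $K$ is a non-zero class of square zero, the
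Hodge index theorem shows that $P$ is proportional to $K$. Hence $B'\equiv-\mu K$
for some rational $\mu$. The class $K+\delta B'\equiv(1-\delta\mu)K$ is
pseudo-effective and $K$ is not, so $\mu\geq1/\delta$. In particular
$P\equiv(\epsilon\mu-1)(-K)$ is a positive multiple of $-K$, and $-K$ is nef.

By Riemann--Roch there is a divisor $E\in|-K|$. The effective divisors $B'$ and
$\mu E$ are $\qq$-linearly equivalent, since $Y$ is rational. They are distinct,
since the coefficients of $B'$ are less than $k<\mu$. So some multiple of $-K$ has
a non-zero moving part $M$. This divisor is nef and $K\cdot M=0$, so it is
proportional to $K$ and $M^2=0$. It therefore defines a fibration $Y\ra\pp^1$
whose general fibre $F$ is connected and proportional to $K$. Thus $F$ has genus
one and $B\cdot F=0$.

The cover $p$ is \'etale over $F$, so the components of $p^{-1}(F)$ have genus
one. By Stein factorization they are the fibres of a fibration of the rational
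surface $X$. After Cremona transformations of the source and the target, both
fibrations become Halphen pencils. We are in case (b), and Theorem \ref{main} is
proved.

\medskip
\noindent
{\bf Proof of Corollary \ref{gon}}
First let $\phi$ be primitive of order $k\geq2$. We claim that on any model every
component of $B$ has gonality at most $2\cdot10^6k^{13}$. In case (a) the pencil
$f={\rm const}$ on the target has weight at most $10^6k^{13}$ by (\ref{rh}). A
component of $B$ is therefore either rational or a cover of the $f$-line of degree
at most $2\cdot10^6k^{13}$. In case (b) the pencil on the target has weight zero,
because a non-constant map between curves of genus one is \'etale. The components
of $B$ then lie in fibres and have genus at most one.

Now let $\phi$ be arbitrary. Let $D$ be a component of the Jacobian curve and $v$
the corresponding valuation of $\kk$. The restriction of $v$ to any field between
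$\LL$ and $\kk$ is divisorial, and $D$ covers its residue curve with degree at
most $k$. If $\phi$ contracts $D$, the residue curve of $v|_\LL$ is rational, so
$D$ has gonality at most $k$. Otherwise $v$ is ramified over $\LL$. It is then
ramified in some step of a maximal chain of intermediate fields. By \cite{Ca}
that step is a primitive plane involution, of order at most $k$. So $D$ covers a
component of its branch divisor with degree at most $k$, and the claim finishes
the proof.

\medskip
\noindent
{\bf Proof of Theorem \ref{tri}}
By Theorem \ref{main} we may assume that $\phi=(f,h)$ is of kind (a) and that its
pencil has genus $g>(k-1)^2$. Call a non-constant map $\psi$ from a smooth
projective curve to $\pp^1$ {\em rigid} if $h^0(\psi^*\oo(2))=3$. The space
$H^0(\psi^*\oo(2))$ is the tangent space at $\psi$ to the scheme of maps. So the
${\rm PGL}_2$-orbit of a rigid map is dense in a component of that scheme, and a
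given curve has only finitely many orbits of rigid maps of degree $k$.

We show that $h$ is rigid on the generic fibre of $f$, a curve over $\cc(f)$ with
function field $\kk$. If not, there is a function $z\in\kk$ whose polar divisor on
this curve is at most twice that of $h$, and which is not a polynomial of degree
at most two in $h$ over $\cc(f)$. Then $z\notin\LL$, and primitivity gives
$\kk=\LL(z)$. Thus $(h,z)$ maps the generic fibre birationally onto a curve in the
total space of $\oo_{\pp^1}(2)$, finite of degree $k$ over $\pp^1$. The structure
sheaf of this curve has direct image $\bigoplus_{i=0}^{k-1}\oo(-2i)$, so its
arithmetic genus is $(k-1)^2$. This contradicts $g>(k-1)^2$. By semicontinuity,
$h$ is also rigid on the normalization of the general member of the pencil.

Let $\Sigma_f\subset\pp^2\times\pp^2$ be the set of pairs $(a,a')$ with the
following property: the normalization of some integral member of the pencil has
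a rigid map of degree $k$ taking the same value at a point over $a$ and at a
point over $a'$. By the finiteness above, $\dim\Sigma_f\leq2$. Pencils of degree
at most $10^{16}k^{26}$ are parametrized by a scheme of finite type. After
stratification the normalizations of their integral members form smooth
families, and the rigid maps of degree $k$ form an open subset of a relative
scheme of maps, again of finite type. The sets $\Sigma_f$ are therefore the
fibres of one constructible family. The degrees of the components of their
closures are thus bounded in terms of $k$.

Define $W$, $q_j$ and $H_j$ as in the proof of Theorem \ref{main}, starting from
any model. The numbers $H_i\cdot H_j$ do not depend on the choices. For all $i,j$
the image of $W$ in $\pp^2\times\pp^2$ under $(q_i,q_j)$ is a surface whose general
point lies in $\Sigma_f$. It is therefore a component of the closure of
$\Sigma_f$. The map from $W$ to this surface has degree at most $|G|$. Hence
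$(\sum H_j)^2\leq d$ for a number $d$ depending only on $k$.

Finally take for $Y$ a resolution of $W/G$, so that its normalization $X$ in $\kk$
dominates the source plane. The integral divisor $A=p_*H$ on $Y$ pulls back to
$\sum H_j$ on the Galois closure. It is thus nef and big, with $A^2\leq d$.
Moreover $K\cdot A=\sigma^*K\cdot H\leq-3$, because $R$ is effective. Lemma
\ref{param} gives a birational map $\alpha:\pp^2\dra Y$ with
$A\cdot\alpha(\ell)\leq33d^2$. By the projection formula, $A\cdot\alpha(\ell)$ is
the algebraic degree of the composite of $\pp^2\dra Y$ with $\alpha^{-1}$. This
map is equivalent to $\phi$, so we may take $N(k)=33d^2$.

\medskip
\medskip

We end with examples showing that the exceptions in these theorems are needed.
The first extends the de Jonqui\`eres involutions to every order.

\begin{example}
Let $a(x)$ be a non-constant square-free polynomial and
$$
\phi(x,y)=\Big(x,\ y^{k-1}+\frac{a(x)}y\Big).
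$$
This map has order $k$. Its monodromy group is transitive and contains a
$(k-1)$-cycle, so $\phi$ is primitive. It is ramified along the curve
$(k-1)y^k=a(x)$, whose genus tends to infinity with $\deg a$. A ramification curve
of positive genus is birational to a component of the Jacobian curve of every
equivalent map. So these maps are not equivalent to maps of bounded algebraic
degree.
\end{example}

For the other two examples we use Noether's classical estimate. Let $D$ be an
effective divisor on a model $Y$ with multiplicity at most $\nu$ at every point.
Let $\rho:\tilde Y\ra Y$ be a sequence of blow-ups and $\tilde D$ the strict
transform of $D$. Then
\begin{equation}
K_{\tilde Y}+\tilde D/\nu\geq\rho^*(K+D/\nu).
\label{nf}
\end{equation}
Recall also that a map of kind (a) has a rational pencil of weight at most
$10^6k^{13}$ on its target, and a map of kind (b) has a genus one pencil of weight
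zero.

\begin{example}
Let $J$ be a rational elliptic surface with a section and a cuspidal fibre, and
let $m\geq3$ be odd. There is a torsor under $J$ of order $m$ whose relatively
minimal model $S$ has a single multiple fibre, of multiplicity $m$, over a point
where $J$ is smooth {\rm(\cite{CD}, Chapter V)}. Twice its class gives a surface
$Y$ of the same type. Both surfaces are rational, and the cuspidal fibre $D$ of
$Y$ satisfies $D\equiv-mK$.

The natural map $S\dra Y$ is multiplication by two on the geometric generic fibre,
so it has order $4$. The local monodromy around $D$ acts on the points of order two
by a permutation of order three. Hence the monodromy group contains $A_4$, the map
is primitive, and $B\geq D$. By (\ref{nf}) with $\nu=m$, every pencil of rational
curves on the target has weight at least $2m$. For large $m$ this involution is
not equivalent to one of kind (a).
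\end{example}

\begin{example}
The map $\chi(x,y)=(x,y^2+x^n)$ is branched along a curve $Q$ of degree $n$. For
$n\geq3$ this curve has one singular point, of multiplicity $n-1$. Let
$\psi:\pp^2\ra\pp^2$ be a morphism given by quartics which is \'etale at that
point. The involution $\psi\circ\chi$ has order $32$. The divisor $D=\psi_*Q$ has
degree $4n$ and satisfies $D\leq32B$. Its multiplicities are at most $\nu=n+16$,
since the fibres of $\psi$ have length $16$.

For $n>48$ the class $K+D/\nu$ is ample. By (\ref{nf}), every pencil of genus one
curves on the target has positive weight, and every pencil of rational curves has
weight greater than $n/16$. So for large $n$ this imprimitive involution is
equivalent to no map of kind (a) or (b).
\end{example}

A pencil of smooth plane curves of degree $k$ carries many functions of degree $k$
which are not rigid: project each member from a point depending rationally on the
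parameter. These curves have genus $(k-1)(k-2)/2$, about half the bound in Theorem
\ref{tri}.

\begin{question}
What is the smallest number that can replace $(k-1)^2$ in Theorem \ref{tri}? Can
$N(k)$ be taken to be polynomial in $k$?
\end{question}

\end{document}
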